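\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\def\F{\mathbb{F}}
\def\calA{\mathcal{A}}
\def\calF{\mathcal{F}}
\def\calK{\mathcal{K}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calP{\mathcal{P}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calX{\mathcal{X}}
\def\calY{\mathcal{Y}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
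\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{The structured Gerstenhaber problem without linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a non-degenerate symmetric or alternating bilinear form $b$ in characteristic other than $2$, and let $d$ be the greatest dimension of a linear space of nilpotent $b$-symmetric (respectively, $b$-alternating) endomorphisms. De Seguins Pazzis has shown that, over large enough fields, the spaces of dimension $d$ come from flags. We remove the assumption on the field and the assumption of linearity, and we lower the required size to its optimal value. Over the field with $q$ elements, every \emph{set} of more than $q^{d-1}$ such endomorphisms with pairwise nilpotent differences lies in a translate of the space attached to a flag. The bound $q^{d-1}$ is optimal for every $q$ as soon as the Witt index of $b$ is at least $3$. The same theorem holds for arbitrary square matrices, in every characteristic, and it has a counterpart over infinite fields in terms of Zariski dimension.

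The proof rests on an alternative for the spaces of operators on which the trace form vanishes: over a finite field, such a space includes either the space attached to a flag, or a subspace of codimension less than $d$ with no non-zero nilpotent element.
\end{abstract}

\vskip 2mm
\noindent
\emph{AMS Classification:} 15A30, 15A63, 15B33, 05D05.

\vskip 2mm
\noindent
\emph{Keywords:} Nilpotent matrices, Gerstenhaber theorem, Bilinear forms, Finite fields, Cliques, Blocking sets.

\section{Introduction}

\subsection{Notation}

Let $V$ be a vector space of finite dimension $n$ over a field $\F$. When $\F$ is finite, $q$ stands for its cardinality. By an \textbf{ambient space} we mean a space $\calM$ of one of the following two kinds. Each comes with an integer $d=d(\calM)$.
\begin{itemize}
\item In the \textbf{classical case}, $\F$ is arbitrary, $\calM=\End(V)$ and $d=\binom{n}{2}$.
\item In the \textbf{structured case}, the characteristic of $\F$ is not $2$, and $V$ carries a non-degenerate symmetric or alternating bilinear form $b$ with Witt index $\nu$. We write $\calS_b$ (respectively, $\calA_b$) for the space of all $u \in \End(V)$ for which $(x,y) \mapsto b(x,u(y))$ is symmetric (respectively, alternating). Either $\calM=\calS_b$ and $d=\nu(n-\nu)$, or $\calM=\calA_b$ and $d=\nu(n-\nu-1)$.
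\end{itemize}
We call $\calM$ \textbf{orthogonal} if $\calM=\calA_b$ with $b$ symmetric, and \textbf{symplectic} if $\calM=\calS_b$ with $b$ alternating. In those two cases $\calM$ is the Lie algebra of all skew-adjoint operators.

The word \textbf{flag} will always refer to a sequence $\calF=(F_1 \subset \cdots \subset F_r)$ of subspaces with $\dim F_i=i$, where $r=n-1$ in the classical case, whereas $r=\nu$ and $F_\nu$ is totally singular in the structured case. The nilpotent elements of $\calM$ that stabilize $\calF$ form a linear subspace $\calN_\calF$ of dimension $d$ (see \cite{dSP1} for the structured case). We call it a \textbf{flag space}. A set of operators is \textbf{nilpotent} if each of its elements is, and a linear space is \textbf{nilpotent-free} if $0$ is its only nilpotent element.

\subsection{The problem}

The following statement gathers the known results from which we start.

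\begin{theo}[Gerstenhaber, Serezhkin, de Seguins Pazzis]\label{knowntheo}
Let $\calV$ be a nilpotent linear subspace of an ambient space $\calM$.
\begin{enumerate}[(a)]
\item One has $\dim \calV \leq d$.
\item Suppose that $\dim \calV=d$. If $\calM$ is orthogonal or symplectic, suppose also that $|\F| \geq \min(n,2\nu+1)$. Then $\calV$ is a flag space.
\end{enumerate}
\end{theo}

The classical case is due to Gerstenhaber \cite{Gerstenhaber} for large fields and to Serezhkin \cite{Serezhkin} in general. In the structured case, point (a) is theorem 1.7 of \cite{dSP1}, and theorems 1.8 and 1.9 there give point (b) when $\calM$ is neither orthogonal nor symplectic. The orthogonal and symplectic cases of point (b) are the main results of \cite{dSP2} (theorems 1.5 and 1.6). Earlier work dealt with the complex field \cite{MeshulamRadwan,BukovsekOmladic} and with semisimple Lie algebras over algebraically closed fields \cite{DKK}. Forms in characteristic $2$, for which the bound itself can change, are the topic of \cite{dSP3}.

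The proofs of the case of equality make heavy use of the linearity of $\calV$. In the classical case over a finite field, linearity has been weakened to additivity: a nilpotent additive subgroup has at most $q^d$ elements, and only the flag spaces have that many (corollary 3 of \cite{dSPskew}). We shall assume no algebraic structure at all.

\begin{Def}
A non-empty subset $\calX$ of $\calM$ is a \textbf{clique} when $u-v$ is nilpotent for all $u,v$ in $\calX$.
\end{Def}

Nilpotent linear subspaces and nilpotent additive subgroups are cliques. A clique, however, need not lie in a translate of either: in terms of $3$ by $3$ matrix units, $\F E_{1,2} \cup \F E_{2,3} \cup \F E_{3,1}$ is a clique, and $E_{1,2}+E_{2,3}+E_{3,1}$ is invertible. Two questions arise:
\begin{itemize}
\item Are the translates of the flag spaces the largest cliques?
\item How large can a clique be if it lies in no such translate?
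\end{itemize}
In the language of extremal combinatorics, they ask for an Erd\H{o}s--Ko--Rado theorem and for a Hilton--Milner bound. Our main result answers both, with no condition linking $q$ to $n$.

\begin{theo}\label{maintheo}
Let $\calM$ be an ambient space over a finite field with $q$ elements.
\begin{enumerate}[(a)]
\item Every clique of $\calM$ with more than $q^{d-1}$ elements is included in a translate of a flag space. In particular, a clique has at most $q^d$ elements, with equality exactly for the translates of the flag spaces.
\item Assume that $n \geq 3$ in the classical case, and that $\nu \geq 3$ in the structured case. Then some clique with exactly $q^{d-1}$ elements is included in no translate of a flag space.
\end{enumerate}
\end{theo}

Thus the conclusion of the main theorems of \cite{dSP2}, which concerns linear spaces with $q^d$ elements over large fields, extends to arbitrary cliques with $q^{d-1}+1$ elements over all finite fields of odd order. To our knowledge, point (a) is new in the classical case too. Point (b) comes from an example that is discussed in the introduction of \cite{dSP2}. Applying point (a) to linear subspaces, we obtain as a special case conjectures 1 and 2 of \cite{dSP1}:

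\begin{cor}
The assumption on $|\F|$ can be deleted from Theorem \ref{knowntheo}.
\end{cor}

Over an infinite field, we measure a clique $\calX$ by the dimension $\dim \calX$ of its Zariski closure in $\calM \otimes_\F \overline{\F}$. The corresponding statement is much easier to derive from Theorem \ref{knowntheo}.

\begin{theo}\label{infinitetheo}
Let $\calX$ be a clique of an ambient space over an infinite field. If $\dim \calX>d-1$, then $\calX$ is included in a translate of a flag space.
\end{theo}

We do not classify the cliques with exactly $q^{d-1}$ elements. They need not be affine subspaces, as is shown by $\{0,E_{1,2},E_{2,3},E_{3,1}\}$ over $\F_2$.

\subsection{Strategy, and structure of the article}

Most identities that hold on a nilpotent linear space are lost for a clique. One survives, namely the trace orthogonality of Mathes, Omladi\v{c} and Radjavi \cite{Mathes}: the form $\tr(uv)$ vanishes on the span of the differences. Theorem \ref{maintheo} will follow from this and from the next result.

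\begin{theo}\label{alternativetheo}
Let $\calM$ be an ambient space over a finite field, and let $\calW$ be a linear subspace of $\calM$ such that $\tr(uv)=0$ for all $u,v$ in $\calW$. Exactly one of the following holds:
\begin{enumerate}[(i)]
\item The nilpotent elements of $\calW$ form a flag space.
\item Some linear subspace of codimension less than $d$ in $\calW$ is nilpotent-free.
\end{enumerate}
\end{theo}

The use of nilpotent-free spaces as certificates for Gerstenhaber's inequality has been proposed by Wigderson \cite{Wigderson}, who looks for them in the full matrix space. Here they are found inside $\calW$. The finiteness of $\F$ matters: if $\omega \in \mathbb{C}$ is a primitive cube root of unity, the complex matrices $xE_{1,2}+yE_{2,3}+zE_{3,1}+t\operatorname{diag}(1,\omega,\omega^2)$ form a space on which the trace form vanishes, the nilpotent ones are given by $t^3+xyz=0$, and neither (i) nor (ii) holds.

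Section \ref{generalsection} sets up the language of chains and roots. In Section \ref{criticalsection}, we show that the failure of (ii) is inherited by the spaces induced along a chain, and we reduce everything to Theorem \ref{alternativetheo}. Section \ref{linearsection} deals with nilpotent linear subspaces when the root system has rank at most $2$; only the field $\F_3$ requires work there. In Section \ref{smallranksection} we prove Theorem \ref{alternativetheo} in rank at most $2$, mostly by counting the nilpotent elements of $\calW$: they turn out to be so few that they must form a linear subspace. Section \ref{globalsection} passes from rank $2$ to arbitrary rank. That last step involves no polynomial, which is why no assumption on $q$ appears.

\section{General results on chains and flag spaces}\label{generalsection}

The first two subsections recall standard material, for an arbitrary field $\F$.

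\subsection{Models and chains}

A \textbf{model} is a finite product $\calM$ of ambient spaces over $\F$, at most one of which is structured, equipped with a form
$$\langle u,v\rangle=\sum_i c_i \tr(u_iv_i), \qquad c_i \in \F \setminus \{0\}.$$
Nilpotent elements, flags and flag spaces are defined factor by factor, as are all the notions below, and $d(\calM)$ is the sum of the integers attached to the factors. The form is non-degenerate, because $\calS_b$ and $\calA_b$ are the two eigenspaces of the adjunction, which is an involutive isometry for the trace form. For spaces of operators, orthogonality and total singularity refer to $\langle -,-\rangle$.

A \textbf{chain} $C=(X_1 \subsetneq \cdots \subsetneq X_s)$ is a subsequence of a flag, possibly empty. We complete it to a filtration of $V$ by adding $X_0=\{0\}$ and $V$, and also the spaces $X_i^\bot$ in the structured case. Let $\calP_C$ be the space of all $u \in \calM$ that stabilize $C$, and hence the whole filtration. Let $\calN_C$ consist of those that induce zero on each successive quotient. For a flag this agrees with the previous notation, and every nilpotent element of $\calM$ belongs to a flag space (see lemmas 4.2 and 4.3 of \cite{dSP2}).

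Taking induced endomorphisms gives a linear map
$$\pi_C : \calP_C \longrightarrow \calL_C:=\End(X_1/X_0) \times \cdots \times \End(X_s/X_{s-1}) \times \calM',$$
where $\calM'$ is $\End(V/X_s)$ in the classical case, and the ambient space of the same type as $\calM$ on $X_s^\bot/X_s$ in the structured case. The block-triangular form of $\calP_C$ shows the following.
\begin{itemize}
\item The map $\pi_C$ is onto, its kernel is $\calN_C$, and $\calN_C^\bot=\calP_C$. The induced form makes $\calL_C$ a model (in the structured case the traces on the first $s$ factors are doubled).
\item An element $u \in \calP_C$ is nilpotent if and only if $\pi_C(u)$ is.
\item The flags that contain $C$ correspond bijectively to the flags of $\calL_C$, and their flag spaces are the inverse images under $\pi_C$ of those of $\calL_C$. We say that these flag spaces lie \textbf{over} $C$. In particular,
\begin{equation}\label{dimformula}
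d(\calM)=\dim \calN_C+d(\calL_C).
\end{equation}
\end{itemize}

\subsection{Frames and roots}\label{rootsection}

In the classical case, a \textbf{frame} is a basis $(e_1,\dots,e_n)$ of $V$, and we give $e_i$ the weight $\epsilon_i$. In the structured case, it is an orthogonal decomposition
$$V=\Vect(e_1,e_{-1}) \oplus \cdots \oplus \Vect(e_\nu,e_{-\nu}) \oplus G$$
with isotropic vectors $e_{\pm i}$ such that $b(e_i,e_{-i})=1$. Then $b$ is non-isotropic on $G$, and we give $e_{\pm i}$ the weight $\pm \epsilon_i$ and $G$ the weight $0$. Here $(\epsilon_i)$ is an orthonormal basis of a Euclidean space. A frame yields a weight decomposition $\calM=\calM_0 \oplus \bigoplus_{\alpha \in \Phi} \calM_\alpha$, where $\Phi$ consists of the following vectors.
\begin{itemize}
\item For $\End(V)$: the $\epsilon_i-\epsilon_j$ with $i \neq j$, each with multiplicity $1$.
\item For $\calA_b$: the $\pm\epsilon_i\pm \epsilon_j$ with $i \neq j$, each with multiplicity $1$, and, if $n>2\nu$, the $\pm \epsilon_i$, each with multiplicity $n-2\nu$.
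\item For $\calS_b$: the same ones, along with the $\pm 2\epsilon_i$, each with multiplicity $1$.
\end{itemize}
Thus $\Phi$ is a root system, possibly empty or non-reduced. Neither $\Phi$ nor the multiplicities depend on the frame, and the multiplicities are invariant under the Weyl group. The \textbf{rank} of a model is the rank of its root system, which is the direct sum of those of the factors. The rank is $0$ if and only if $d=0$. An ambient space with $d>0$ has rank $n-1$ in the classical case and $\nu$ in the structured case.

A linear form $\lambda$ on the Euclidean space turns weights into real degrees. The filtration of $V$ by decreasing degree is the one of a chain $C(\lambda)$, for which
$$\calN_{C(\lambda)}=\bigoplus_{\lambda(\alpha)>0} \calM_\alpha \quad \text{and} \quad
\calP_{C(\lambda)}=\calM_0 \oplus \bigoplus_{\lambda(\alpha)\geq 0} \calM_\alpha.$$
The model $\calL_{C(\lambda)}$ inherits a frame, with root system $\{\alpha \in \Phi : \lambda(\alpha)=0\}$. Two chains are \textbf{opposite} if they read $C(\lambda)$ and $C(-\lambda)$ in some frame. For opposite chains $C$ and $C'$, the spaces $\calN_C$ and $\calN_{C'}$ intersect trivially and are perfectly paired by $\langle -,-\rangle$. Two non-orthogonal totally singular $1$-dimensional subspaces are opposite, and so are any two distinct flags of an ambient space of rank $1$.

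Taking $\lambda$ generic, we see that $\bigoplus_{\alpha \in \Pi} \calM_\alpha$ is a flag space for every positive system $\Pi$ of $\Phi$. Finally, \emph{any two flag spaces arise in this way from a common frame}. This is the apartment property of projective and polar spaces (chapters 6 and 7 of \cite{Tits}).

\subsection{Two basic lemmas}

\begin{lemma}\label{includelemma}
If a totally singular subspace $\calW$ of a model includes a flag space $\calN_\calF$, then $\calN_\calF$ is the set of all nilpotent elements of $\calW$.
\end{lemma}

\begin{proof}
We have $\calW \subset \calN_\calF^\bot=\calP_\calF$, and the nilpotent elements of $\calP_\calF$ are those of $\calN_\calF$.
\end{proof}

\begin{Not}
For a linear subspace $\calY$ of $\calM$ and a chain $C$, we put $\calY_C:=\pi_C(\calY \cap \calP_C)$. For flag spaces $\calN$ and $\calN'$, we put
$$\delta(\calN,\calN'):=d-\dim(\calN \cap \calN').$$
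\end{Not}

\begin{lemma}[Local Formula]\label{localformula}
Let $\calY$ be a linear subspace of a model, and $\calN^*$ be a flag space over a chain $C$. Assume that $\pi_C(\calN^*)$ is the set of all nilpotent elements of $\calY_C$. Then every flag space $\calN$ over $C$ satisfies
$$\dim(\calY \cap \calN)=\dim(\calY \cap \calN^*)-\delta(\calN^*,\calN).$$
\end{lemma}

\begin{proof}
The restriction of $\pi_C$ to $\calY \cap \calN$ has kernel $\calY \cap \calN_C$, which does not depend on $\calN$. Its range is $\calY_C \cap \pi_C(\calN)=\pi_C(\calN^*) \cap \pi_C(\calN)$, which has dimension $d(\calL_C)-\delta(\calN^*,\calN)$.
\end{proof}

\section{General results on cliques and critical subspaces}\label{criticalsection}

\subsection{Critical subspaces}

\begin{Def}
A linear subspace $\calW$ of a model $\calM$ is \textbf{critical} if it is totally singular and every nilpotent-free subspace of $\calW$ has codimension at least $d(\calM)$ in $\calW$.
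\end{Def}

Conditions (i) and (ii) of Theorem \ref{alternativetheo} are incompatible for dimension reasons. In view of Lemma \ref{includelemma}, that theorem therefore amounts to the statement that, \emph{over a finite field, every critical subspace includes a flag space}.

Points (b) and (c) below are modelled on the Preservation of Maximality Lemma and the Strong Orthogonality Lemma of \cite{dSP2}.

\begin{lemma}[Heredity Lemma]\label{hereditylemma}
Let $\calW$ be a critical subspace of a model $\calM$.
\begin{enumerate}[(a)]
\item A linear subspace $\calW'$ of $\calW$ that contains all its nilpotent elements is critical.
\item For every chain $C$, the space $\calW_C$ is critical in $\calL_C$.
\item For every flag $\calF$, one has $(\calW \cap \calN_\calF)^\bot=\calW+\calP_\calF$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $\calW=\calW' \oplus \calW''$. If $\calK \subset \calW'$ is nilpotent-free then so is $\calK \oplus \calW''$, and its codimension in $\calW$ is the one of $\calK$ in $\calW'$.

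Let $C$ be a chain. Clearly $\calW_C$ is totally singular. Let $\calK$ be a nilpotent-free subspace of $\calW_C$, and lift it to a subspace $\calK'$ of $\calW \cap \calP_C$ that $\pi_C$ maps bijectively onto $\calK$. Then $\calK'$ is nilpotent-free. Computing the rank of the pairing between $\calW$ and $\calN_C$ in two ways, we get
$$\dim \calW-\dim(\calW \cap \calP_C)=\dim \calN_C-\dim(\calW^\bot \cap \calN_C).$$
Therefore
$$d(\calM) \leq \codim_\calW \calK'=\dim \calN_C-\dim(\calW^\bot \cap \calN_C)+\dim (\calW \cap \calN_C)+\codim_{\calW_C} \calK,$$
which by \eqref{dimformula} reads
$$\codim_{\calW_C} \calK \geq d(\calL_C)+\dim(\calW^\bot \cap \calN_C)-\dim (\calW \cap \calN_C).$$
Since $\calW \subset \calW^\bot$, this proves (b). If $C$ is a flag $\calF$, we can take $\calK=\calW_C$, and we find $\calW^\bot \cap \calN_\calF=\calW \cap \calN_\calF$. Taking orthogonal complements gives (c).
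\end{proof}

The next lemma is a special case of the theorem of Bose and Burton on blocking sets \cite{BoseBurton}. Its proof is short enough to be included.

\begin{lemma}[Linearity Lemma]\label{linearitylemma}
Assume that $\F$ is finite. If a critical subspace $\calW$ has at most $q^d$ nilpotent elements, then they form a linear subspace of dimension $d$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of those elements, and let $\calK$ be any maximal nilpotent-free subspace of $\calW$. For $w \in \calW \setminus \calK$, the space $\calK \oplus \F w$ contains a nilpotent element outside $\calK$, and a multiple of it lies in $w+\calK$. Hence $Z \rightarrow \calW/\calK$ is onto. As $|\calW/\calK| \geq q^d \geq |Z|$, this map is bijective and $|Z|=q^d$. If $z,z' \in Z$ had a non-nilpotent difference, we could choose $\calK$ so as to contain $z-z'$, contradicting injectivity. Thus $Z$ is stable under differences, as well as under scalar multiplication.
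\end{proof}

\subsection{From cliques to totally singular subspaces}

\begin{lemma}\label{spanlemma}
In an ambient space, the span of a clique that contains $0$ is totally singular.
\end{lemma}

\begin{proof}
Let $c_2(u)$ be the sum of the principal $2$ by $2$ minors of $u$. In every characteristic,
$$c_2(u-v)=c_2(u)+c_2(v)-\tr(u)\tr(v)+\tr(uv).$$
If $u$ and $v$ are in the clique then $u$, $v$ and $u-v$ are nilpotent, so $\tr(uv)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheo}, assuming Theorem \ref{alternativetheo}]
Let $\calX$ be a clique with more than $q^{d-1}$ elements. After a translation, $0 \in \calX$, so that $\calX$ is nilpotent and Theorem \ref{alternativetheo} applies to $\calW:=\Vect(\calX)$. If $\calK \subset \calW$ is nilpotent-free, then $\calX \rightarrow \calW/\calK$ is injective, whence $\codim_\calW \calK \geq d$. Condition (i) must then hold, and $\calX$ lies in a flag space.

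For point (b), consider the well-known space $\calT$ of all matrices
$$\begin{bmatrix} 0 & 0 & x \\ 0 & 0 & y \\ -y & x & 0 \end{bmatrix} \quad \text{with $(x,y) \in \F^2$.}$$
It is nilpotent and annihilates no non-zero vector. Our assumption provides a chain $C$ such that $\calL_C=\End(X) \times \calM'$ with $\dim X=3$ (for $\End(V)$ with $n=3$, take the empty chain and omit $\calM'$). Choose a flag space $\calN'$ of $\calM'$. By \eqref{dimformula}, $\pi_C^{-1}(\calT \times \calN')$ is a nilpotent linear subspace of dimension $d-1$. Were it included in a translate of a flag space, it would be included in that flag space. It would then generate a nilpotent associative algebra, and so would $\calT$, which would therefore annihilate a non-zero vector.
\end{proof}

\subsection{Infinite fields}

\begin{proof}[Proof of Theorem \ref{infinitetheo}]
Let $Z$ be the Zariski closure of $\calX$ in $\calM \otimes_\F \overline{\F}$. By density, $\calX$ contains a smooth point of $Z$ at which $Z$ has dimension $\dim \calX$. We translate that point to $0$. Expanding coefficients in an $\F$-basis of $\overline{\F}$ shows that the ideal of $Z$ is generated by polynomials over $\F$. Hence the tangent space of $Z$ at $0$ reads $\calV \otimes_\F \overline{\F}$ for a linear subspace $\calV$ of $\calW:=\Vect(\calX)$, and $\dim \calV=\dim \calX \geq d$.

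Now $\calX$ is nilpotent, so $Z$ lies in the cone of nilpotent operators, which is defined by homogeneous equations. The tangent cone of $Z$ at $0$ lies there too, and it equals the tangent space by smoothness. Thus $\calV$ is nilpotent, and it is a flag space by Theorem \ref{knowntheo}. Lemmas \ref{spanlemma} and \ref{includelemma} yield $\calX \subset \calV$.
\end{proof}

From now on, $\F$ is finite. In the structured case, this implies $n-2\nu \leq 2$.

\section{Nilpotent linear subspaces in rank at most $2$}\label{linearsection}

\begin{prop}\label{linearprop}
In a model of rank at most $2$, every nilpotent linear subspace $\calV$ of dimension $d$ is a flag space.
\end{prop}

The projections of $\calV$ on the factors are nilpotent. By point (a) of Theorem \ref{knowntheo}, each has the greatest possible dimension and $\calV$ is their product. So we may assume that $\calM$ is an ambient space. Point (b) of that theorem then settles every case but one, which occupies the rest of this section: $q=3$, $\nu=2$, and $\calM$ is orthogonal or symplectic.

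\subsection{A trace identity over $\F_3$}

By Lemma \ref{spanlemma}, $\calV$ is totally singular, and hence it is critical. Put
$$H(u,v):=4\tr(u^2v^2)+2\tr(uvuv).$$
Expanding $\tr\bigl((u \pm v)^4\bigr)=0$, we obtain
\begin{equation}\label{quartic}
\forall (u,v) \in \calV^2, \quad \tr(u^3v)=-\tr(uv^3) \quad \text{and} \quad H(u,v)=0.
\end{equation}

\begin{claim}\label{cubeclaim}
One has $\tr(u^3v)=0$ for all $u,v$ in $\calV$.
\end{claim}

\begin{proof}
Suppose that $\tr(u^3v_0) \neq 0$ for some $u,v_0$ in $\calV$. Choose a flag $\calF$ with $u \in \calN_\calF$, and a frame in which $\calF=(\F e_1,\Vect(e_1,e_2))$. Give $(e_1,e_2)$ the degrees $(2,1)$ in the orthogonal case and $(\frac32,\frac12)$ in the symplectic case. The degrees in $\calM$ are then integers between $-3$ and $3$, the part of degree $3$ is $1$-dimensional, and $\calN_\calF$ and $\calP_\calF$ are the parts of positive and of non-negative degree.

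Let $w \in \calN_\calF$. Its component $w_1$ of degree $1$ vanishes at $e_1$ and is described by two parameters $a=a(w) \in \F$ and $g=g(w)$, both linear in $w$.
\begin{itemize}
\item In the orthogonal case, $g \in G$, we put $Q(g):=b(g,g)$, and $w_1$ acts by
$$e_{-1} \mapsto -a\,e_{-2}, \quad e_{-2} \mapsto g, \quad y \mapsto -b(g,y)\,e_2 \;\; (y \in G), \quad e_2 \mapsto a\,e_1.$$
\item In the symplectic case, $g \in \F$, we put $Q(g):=g^2$, and $w_1$ acts by
$$e_{-1} \mapsto -g\,e_{-2}, \quad e_{-2} \mapsto a\,e_2, \quad e_2 \mapsto g\,e_1.$$
\end{itemize}
In both cases $Q$ is non-isotropic. Since $w^3$ belongs to $\calM$, it has no component of degree greater than $3$, and so
$$w^3=w_1^3=a(w)\,Q(g(w))\,z$$
for a fixed operator $z$ of degree $3$. Our assumption gives $\tr(zv_0) \neq 0$ and $a(u)\,Q(g(u)) \neq 0$. The first identity in \eqref{quartic}, applied to $(w,v_0)$, then shows that $w \mapsto a(w)\,Q(g(w))$ is linear on $\calU:=\calV \cap \calN_\calF$.

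Let $w \in \calU$ satisfy $a(w)=0$. By linearity, $Q(g(u) \pm g(w))=Q(g(u))$. Adding these two equalities yields $Q(g(w))=0$, whence $w_1=0$. It follows that
\begin{equation}\label{collinear}
\forall w \in \calU, \quad w_1 \in \F u_1.
\end{equation}

Now write $a=a(u)$ and $g=g(u)$. We define $f \in \calM$, of degree $-1$, by $f(e_{-1})=0$ and
$$e_1 \mapsto a^{-1} e_2, \quad e_2 \mapsto \frac{g}{Q(g)}, \quad y \mapsto -\frac{b(g,y)}{Q(g)}\,e_{-2} \;\; (y \in G), \quad e_{-2} \mapsto -a^{-1} e_{-1}$$
in the orthogonal case, and
$$e_1 \mapsto g^{-1}e_2, \quad e_2 \mapsto -2a^{-1} e_{-2}, \quad e_{-2} \mapsto -g^{-1}e_{-1}$$
in the symplectic case. In the former, $u_1$ and $f$ vanish on $G \cap \{g\}^\bot$. On the family $(e_1,e_2,g,e_{-2},e_{-1})$ (respectively, $(e_1,e_2,e_{-2},e_{-1})$), the matrix of $u_1+f$ is tridiagonal with zero diagonal, and the products $p_i$ of its entries at the $(i,i+1)$ and $(i+1,i)$ spots are $(1,-1,-1,1)$ (respectively, $(1,-2,1)$). Hence
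$$\tr(u_1f)=\sum_i p_i=0$$
and
$$H(u_1,f)=\tr\bigl((u_1+f)^4\bigr)=2\sum_i p_i^2+4\sum_i p_ip_{i+1}=\pm 4 \neq 0.$$

Operators of non-zero degree have trace zero. Thus \eqref{collinear} shows that $f \in \calU^\bot$, and point (c) of the Heredity Lemma provides some $v \in \calV \cap (f+\calP_\calF)$. For the same reason, $H(u,v)=H(u_1,f) \neq 0$. This contradicts \eqref{quartic}.
\end{proof}

\subsection{Extending scalars}

We can now enlarge the field, as is done in section 5.3 of \cite{dSP2} under a cardinality assumption. Since $n \leq 6$, the characteristic polynomial of a skew-adjoint operator $u$ reads
$$T^n-\tfrac12 \tr(u^2)\,T^{n-2}+\bigl(\tfrac18 (\tr u^2)^2-\tfrac14 \tr(u^4)\bigr)\,T^{n-4},$$
with the additional term $\det u$ if $n=6$. That term is a constant multiple of $\Pf(u)^2$, where $\Pf(u)$ is the Pfaffian of $(x,y) \mapsto b(x,u(y))$ in a fixed basis.

Take a basis $(v_1,\dots,v_d)$ of $\calV$ and substitute $u=\sum_i x_iv_i$, with indeterminates $x_i$, into $\tr(u^2)$, $\tr(u^4)$ and, if $n=6$, $\Pf(u)$. The resulting polynomials vanish on $\F_3^d$. They have degree at most $2$ in each variable, because $\tr(v_i^3v_j)=0$ for all $i,j$ by Claim \ref{cubeclaim}, and because $\Pf(v_i)=0$. They are therefore zero, and $\calV \otimes \F_{27}$ is nilpotent.

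As $\F_{27}$ has odd degree over $\F_3$, the Witt index is unchanged. By Theorem \ref{knowntheo}, $\calV \otimes \F_{27}$ is a flag space, so every product of $n$ elements of $\calV$ is zero. Choose a non-zero product of elements of $\calV$ of the greatest length, and a non-zero vector $x$ in its range. Then $\calV$ annihilates $x$. Moreover $x=v(y)$ for some $v \in \calV$ and $y \in V$, whence $b(x,x)=-b(y,v(x))=0$. Thus $C:=(\F x)$ is a chain and $\calV \subset \calP_C$. The nilpotent space $\pi_C(\calV)$ has dimension at least $d(\calL_C)$, and $\calL_C$ has rank at most $1$. By the cases already settled, $\pi_C(\calV)$ is a flag space. Hence $\calV$ lies in a flag space, to which it is equal by dimension. Proposition \ref{linearprop} is proved.

\section{Critical subspaces in rank at most $2$}\label{smallranksection}

\begin{prop}\label{smallrankprop}
In a model $\calM$ of rank at most $2$, every critical subspace $\calW$ includes a flag space.
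\end{prop}

The case $d=0$ is trivial. In general, a nilpotent element has zero components on the factors of rank $0$. By point (a) of the Heredity Lemma, we can therefore assume that there is no such factor.

Let $N$ be the number of nilpotent elements of $\calW$. By the Linearity Lemma and Proposition \ref{linearprop}, it suffices to prove that $N \leq q^d$, or to find directly a nilpotent subspace of dimension $d$ in $\calW$. For a chain $C$, we set
$$\calU_C:=\calW \cap \calN_C \quad \text{and} \quad h(C):=\dim \calU_C.$$
Since $\calW$ is totally singular,
\begin{equation}\label{opposite}
h(C)+h(C') \leq \dim \calN_C \quad \text{whenever $C$ and $C'$ are opposite.}
\end{equation}

\subsection{A special case}\label{specialsection}

Assume that $\calM=\calA_b$ with $n=4$ and $\nu \in \{1,2\}$. Then $\dim \calM=6$ and $d=2$.

If $b$ is alternating, we may replace $\calW$ with its subspace of trace zero elements, by the Heredity Lemma. The trace zero elements of $\calM$ form the orthogonal complement of the identity, which is a non-degenerate space of dimension $5$. Hence $\dim \calW \leq 2$ and $N \leq q^2$.

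If $b$ is symmetric, an element $u \in \calW$ has characteristic polynomial $T^4+\det u$, so it is nilpotent exactly when it is a zero of the quadratic form $\Pf$. We have $2 \leq \dim \calW \leq 3$. If $\dim \calW=2$, criticality says that $\calW$ is nilpotent. If $\dim \calW=3$, it says that $\Pf$ is isotropic on every $2$-dimensional subspace of $\calW$. A non-degenerate conic over a finite field has external lines, so $\Pf$ is degenerate on $\calW$. It then comes from an isotropic binary form, and hence it vanishes on a $2$-dimensional subspace, as required.

This case is excluded in the rest of the section.

\subsection{Rank $1$}

If $d=1$, then $\calW$ contains a non-zero nilpotent element, and we are done. The only remaining situation is the one where $b$ is symmetric, $\calM=\calS_b$, $\nu=1$ and $d=n-1 \in \{2,3\}$. There are then $q^{d-1}+1$ flags, and they are pairwise opposite. Choose one, $\calF_0$, at which $h$ is maximal. We can assume that $h(\calF_0) \leq d-1$, and \eqref{opposite} gives $h(\calF) \leq 1$ for the other flags. Therefore
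$$N \leq q^{d-1}+q^{d-1}(q-1)=q^d.$$

\subsection{Rank $2$: the incidence graph}

Assume now that $\calM$ has rank $2$. Each flag consists of two subspaces. Let $\Gamma$ be the bipartite graph whose vertices are the one-term chains and whose edges are the flags.

For a vertex $v$, the model $\calL_v$ has one factor of rank $1$, and each other factor has a single flag. The edges at $v$ thus correspond to flag spaces of $\calL_v$ with pairwise trivial intersections. By the Heredity Lemma, the rank $1$ case and Lemma \ref{includelemma}, one of these is the set of all nilpotent elements of $\calW_v$. This proves:

\begin{claim}\label{arrowclaim}
At each vertex $v$ there is an edge $\tau(v)$ such that $h(\tau(v))=h(v)+d(\calL_v)$, whereas $\calU_\calF=\calU_v$ for every other edge $\calF$ at $v$.
\end{claim}

Suppose first that $\calM$ has two factors, so that $\calM=\End(\F^2) \times \calM'$ with $\calM'$ of rank $1$. If $h(v)=1$ for one of the $q+1$ vertices $v$ from the first factor, then $h(\tau(v))=d$ and we are done. Otherwise $h$ takes the value $d(\calM')$ on $q+1$ edges and vanishes on all the others. Claim \ref{arrowclaim}, applied to a vertex from the second factor, shows that $h$ takes two consecutive values on edges. Hence $d(\calM')=1$, and $N \leq 1+(q+1)(q-1)=q^d$.

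We can now assume that $\calM$ is an ambient space. Call \textbf{points} and \textbf{lines} the vertices of dimension $1$ and $2$. They form a projective plane in the classical case, and a generalized quadrangle in the structured case. A line $\ell$ has $q+1$ points and satisfies $d(\calL_\ell)=1$. A point $x$ is on $t+1$ lines and satisfies $d(\calL_x)=k$, with the following values.

\begin{center}
\begin{tabular}{l|c|c|c|c|c}
$\calM$ & $n$ & $k$ & $t$ & $d$ & $R$ \\ \hline
$\End(V)$ & $3$ & $1$ & $q$ & $3$ & $q^d$ \\
symplectic & $4$ & $1$ & $q$ & $4$ & $q^d$ \\
orthogonal & $5,6$ & $n-4$ & $q^k$ & $2k+2$ & $q^d$ \\
$\calS_b$, $b$ symmetric & $4,5,6$ & $n-3$ & $q^{k-1}$ & $2k+2$ & $q^{2k}$
\end{tabular}
\end{center}

Here $R-1$ is the number of edges of $\Gamma$ minus its number of vertices. For the plane, $R=q^3$. The quadrangle has $(q+1)(qt+1)$ points and $(t+1)(qt+1)$ lines, which gives $R=q^2t^2$.

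The next estimate is inspired by Springer's formula \cite{Springer} relating the nilpotent cone of a finite Lie algebra to the Steinberg function. In rank $2$ it has a direct proof, which needs no Lie structure.

\begin{claim}\label{countclaim}
With the sum taken over all points $x$, one has
$$N \leq R+\frac{q^k-t}{2} \sum_x q^{h(x)}.$$
\end{claim}

\begin{proof}
For $u \in \calW$, set
$$\chi(u):=|\{\calF : u \in \calN_\calF\}|-t\,|\{x : u \in \calN_x\}|-q\,|\{\ell : u \in \calN_\ell\}|.$$
Then $\chi(0)=1-R$, and $\chi(u)=0$ if $u$ is not nilpotent.

Let $u$ be nilpotent and non-zero. Let $\Gamma_u$ be the subgraph made of the edges $\calF$ such that $u \in \calN_\calF$, together with their ends. It has at least one edge $\calF_0$, and no edge opposite to $\calF_0$. In a projective plane or a generalized quadrangle, the edges that are not opposite to $\calF_0$ form a tree: they are $\calF_0$ itself and, for each vertex outside $\calF_0$, the unique edge that leads from it towards $\calF_0$. Hence $\Gamma_u$ is a non-empty forest, and its number $A$ of vertices exceeds its number $B$ of edges. If $u \in \calN_v$, then all the edges of $\Gamma$ at $v$ belong to $\Gamma_u$. Therefore
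$$\chi(u) \geq B-\sum_{v \in \Gamma_u} \bigl(\deg_{\Gamma_u}(v)-1\bigr)=A-B \geq 1.$$
Summing over $u \in \calW$, we find
$$N-R \leq \sum_\calF q^{h(\calF)}-t\sum_x q^{h(x)}-q \sum_\ell q^{h(\ell)}.$$
On the other hand, we can group the edges by their point or by their line, and Claim \ref{arrowclaim} gives
$$\sum_\calF q^{h(\calF)}=(q^k+t)\sum_x q^{h(x)}=2q \sum_\ell q^{h(\ell)}.$$
Substituting this into the previous inequality proves the claim.
\end{proof}

In the first three rows of the table we have $t=q^k$ and $R=q^d$, so $N \leq q^d$.

\subsection{Rank $2$: symmetric endomorphisms for a symmetric form}

Only the last row of the table remains. For $y,z \in V$, write $y \otimes_b z$ for the operator $b(z,-)\,y+b(y,-)\,z$. For a point $x=\F e$ we have $\calN_x=e \otimes_b x^\bot$ (proposition 4.6 of \cite{dSP2}), a space of dimension $n-1=k+2$. If $h(x)=k+2$ for some $x$, then $h(\tau(x))=d$ and we are done. So we assume that $h(x) \leq k+1$ for all $x$.

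\begin{claim}\label{gapclaim}
Every point $x$ satisfies $h(x) \leq 1$ or $h(x)=k+1$.
\end{claim}

\begin{proof}
This is trivial if $k=1$, so we assume that $k \in \{2,3\}$ and $h(x) \geq 2$. Write $x=\F e$ and $\calU_x=e \otimes_b L$ with $L \subset x^\bot$, and pick $y \in L \setminus x$. The lines through $x$ correspond to the points of a conic (if $k=2$) or of an elliptic quadric (if $k=3$) in the projective space of $x^\bot/x$. Those that are orthogonal to $y$ form a hyperplane section. At least $q-1 \geq 2$ lines through $x$ are therefore not orthogonal to $y$, and we choose such a line $\ell$ with $(x,\ell) \neq \tau(x)$.

By Claim \ref{arrowclaim}, $\calU_{(x,\ell)}=\calU_x$. Hence
$$\calU_\ell=\calU_x \cap \calN_\ell=e \otimes_b (L \cap \ell^\bot) \quad \text{and} \quad h(\ell)=h(x)-1 \geq 1.$$
Take a non-zero element $u=e \otimes_b z$ of $\calU_\ell$. The quadratic form $w \mapsto b(w,u(w))$ is $2\,b(e,-)\,b(z,-)$. By unique factorization, $u \in \calN_{x'}$ for at most two points $x'$. As $\ell$ has $q+1 \geq 4$ points, one of them, $x'$, satisfies both $u \notin \calN_{x'}$ and $(x',\ell) \neq \tau(\ell)$. Then $\calU_{(x',\ell)}=\calU_\ell \neq \calU_{x'}$, which forces $(x',\ell)=\tau(x')$. We conclude that $h(\ell)=h(x')+k \geq k$, that is, $h(x) \geq k+1$.
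\end{proof}

Since $2(k+1)>k+2$, inequality \eqref{opposite} shows that the points with $h(x)=k+1$ are pairwise orthogonal. They span a totally singular subspace, so there are at most $q+1$ of them, out of a total of $(q+1)(q^k+1)$. By Claim \ref{gapclaim},
$$\sum_x q^{h(x)} \leq (q+1)\,q^{k+1}+(q+1)\,q^k \cdot q=2(q+1)\,q^{k+1}.$$
Claim \ref{countclaim} finally yields
$$N \leq q^{2k}+q^{k-1}(q-1)(q+1)\,q^{k+1}=q^{2k+2}=q^d.$$
This ends the proof of Proposition \ref{smallrankprop}.

\section{Critical subspaces in arbitrary rank}\label{globalsection}

Let $\calW$ be a critical subspace of an arbitrary ambient space $\calM$ over a finite field. We must show that it includes a flag space. For a flag space $\calN$, set $h(\calN):=\dim(\calW \cap \calN)$, and fix a flag space $\calN_0$ at which $h$ is maximal.

Let $C$ be a chain for which $\calL_C$ has rank at most $2$. By the Heredity Lemma, Proposition \ref{smallrankprop} and Lemma \ref{includelemma}, the nilpotent elements of $\calW_C$ form a flag space of $\calL_C$. The Local Formula thus provides a flag space $\calN^C$ over $C$ such that
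\begin{equation}\label{local}
h(\calN')=h(\calN^C)-\delta(\calN^C,\calN') \quad \text{for every flag space $\calN'$ over $C$.}
\end{equation}
We show that a formula of this kind holds globally.

\begin{claim}\label{globalclaim}
Every flag space $\calN$ satisfies $h(\calN)=h(\calN_0)-\delta(\calN_0,\calN)$.
\end{claim}

\begin{proof}
We use induction on $\delta(\calN_0,\calN)$, the case $\calN=\calN_0$ being trivial. Take a frame in which $\calN_0$ and $\calN$ correspond to distinct positive systems $\Pi_0$ and $\Pi$. For an indivisible root $\gamma$, write $s_\gamma$ for its reflection and set
$$m(\gamma):=\dim \calM_\gamma+\dim \calM_{2\gamma}>0,$$
where $\calM_{2\gamma}=\{0\}$ if $2\gamma$ is not a root. Choose a simple root $\alpha$ of $\Pi$ that is not in $\Pi_0$.

\vskip 2mm
\noindent \textbf{Case 1:} $s_\alpha(\Pi)=\Pi_0$. \\
Choose $\lambda$ that vanishes at $\alpha$ and is positive at the other simple roots of $\Pi$, and put $C:=C(\lambda)$. Then $\calL_C$ has rank $1$, and both $\calN$ and $\calN_0$ lie over $C$. By \eqref{local} and the maximality of $h(\calN_0)$, we have $\calN^C=\calN_0$. Applying \eqref{local} to $\calN$ gives the result.

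\vskip 2mm
\noindent \textbf{Case 2:} $s_\alpha(\Pi)\neq \Pi_0$. \\
Some simple root of $s_\alpha(\Pi)$ is not in $\Pi_0$. It reads $s_\alpha(\beta)$ for a simple root $\beta$ of $\Pi$, and $\beta \neq \alpha$ because $-\alpha \in \Pi_0$. Choose $\lambda$ that vanishes at $\alpha$ and $\beta$ and is positive at the other simple roots of $\Pi$, and put $C:=C(\lambda)$. The root system $\Psi$ of $\calL_C$ has base $\{\alpha,\beta\}$, and $\calN$ lies over $C$.

The space $(\calN_0)_C$ is the flag space of $\calL_C$ attached to the positive system $\Pi_0 \cap \Psi$. Let $\calN_1$ be its inverse image under $\pi_C$. The Local Formula, applied to $\calY=\calN_0$, gives
\begin{equation}\label{gate}
\delta(\calN_0,\calN')=\delta(\calN_0,\calN_1)+\delta(\calN_1,\calN') \quad \text{for every flag space $\calN'$ over $C$.}
\end{equation}
The non-proportional roots $\alpha$ and $s_\alpha(\beta)$ belong to $\Pi \cap \Psi$ and not to $\Pi_0$, so that
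\begin{equation}\label{twosteps}
\delta(\calN_1,\calN) \geq m(\alpha)+m(\beta).
\end{equation}
In particular, the induction hypothesis applies to $\calN_1$.

Suppose that $\calN^C \neq \calN_1$. In some frame of $\calL_C$, the spaces $\pi_C(\calN_1)$ and $\pi_C(\calN^C)$ correspond to distinct positive systems $\Sigma$ and $\Sigma^*$. Choose a simple root $\gamma$ of $\Sigma$ outside $\Sigma^*$, and let $\calN'$ be the flag space over $C$ attached to $s_\gamma(\Sigma)$. Then
$$\delta(\calN_1,\calN')=m(\gamma) \quad \text{and} \quad \delta(\calN^C,\calN')=\delta(\calN^C,\calN_1)-m(\gamma).$$
By \eqref{local}, $h(\calN')=h(\calN_1)+m(\gamma)$. Now, the multiplicities do not depend on the frame and are invariant under the Weyl group, which is transitive on bases. Hence $m(\gamma)$ equals $m(\alpha)$ or $m(\beta)$. By \eqref{gate} and \eqref{twosteps}, it follows that $\delta(\calN_0,\calN')<\delta(\calN_0,\calN)$. The induction hypothesis applies to $\calN'$ as well, and together with \eqref{gate} it yields $h(\calN')=h(\calN_1)-m(\gamma)$, a contradiction.

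Thus $\calN^C=\calN_1$. Using in turn \eqref{local}, the induction hypothesis and \eqref{gate}, we conclude that
\begin{align*}
h(\calN) & =h(\calN_1)-\delta(\calN_1,\calN) \\
& =h(\calN_0)-\delta(\calN_0,\calN_1)-\delta(\calN_1,\calN)=h(\calN_0)-\delta(\calN_0,\calN). \qedhere
\end{align*}
\end{proof}

To finish, take a frame in which $\calN_0$ corresponds to a positive system $\Pi_0$, and apply Claim \ref{globalclaim} to the flag space $\calN$ attached to $-\Pi_0$. Since $\delta(\calN_0,\calN)=d$ and $h(\calN) \geq 0$, we get $h(\calN_0) \geq d$, which means that $\calN_0 \subset \calW$. This proves Theorem \ref{alternativetheo}, and with it Theorem \ref{maintheo}.

\end{document}
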